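\documentclass[11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[A short proof of the quenched asymptotics]{A short proof of the quenched asymptotics for nonlocal Schr\"odinger operators with Poissonian potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaleta and Pietruska-Pa{\l}uba found the almost sure decay rate, with explicit constants, of the survival probability of a symmetric L\'evy process in a Poissonian potential of finite range. We give a short proof of their theorem from textbook facts. It uses neither the Donsker--Varadhan theory, nor the Lifshitz tail, nor off-diagonal heat kernel estimates. The upper bound comes from iterating one deterministic estimate over a block of time, and the lower bound from prescribing the large jumps during one unit of time. The constants in the heavy-tailed regimes improve along the way. The two general bounds of the original paper are also proved, under their original hypotheses.
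\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a symmetric L\'evy process in $\R^d$ with generator $\mathcal L$ and characteristic exponent
\[
\psi(\xi)=\xi\cdot A\xi+\int(1-\cos(\xi\cdot z))\,\nu({\rm d}z).
\]
Let $\{y_i\}$ be a Poisson point process of intensity $\rho>0$, with law $\Q$, and put $V(x)=\sum_iW(x-y_i)$. The profile $W\ge0$ is bounded, compactly supported, and not zero almost everywhere. The parabolic Anderson problem $\partial_tu=\mathcal Lu-Vu$, $u(0,\cdot)=1$, is solved by the survival probability
\[
u(t,x)=\ex_x\Big[e^{-\int_0^tV(X_s)\,{\rm d}s}\Big].
\]
We study its quenched, that is $\Q$-almost sure, behaviour as $t\to\infty$.

We always assume that $X_t$ has a density for every $t>0$ and that $e^{-t_0\psi}\in L^1(\R^d)$ for some $t_0>0$. Except in Sections \ref{sec:ids} and \ref{sec:lower} we also assume:
\begin{itemize}
\item[\textbf{(C)}] $\psi(\xi)=\psi^{(\alpha)}(\xi)+o(|\xi|^\alpha)$ as $\xi\to0$, where $\psi^{(\alpha)}$ is the exponent of a symmetric $\alpha$-stable process, $\alpha\in(0,2]$, and $\inf_{|\xi|=1}\psi^{(\alpha)}(\xi)>0$.
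\end{itemize}
Write $\lambda_1^{(\alpha)}(U)$ for the principal Dirichlet eigenvalue of this stable process in $U$, and $\lambda_{(\alpha)}>0$ for its infimum over open sets of unit volume. With $\omega_d=|B(0,1)|$, set
\[
\Lambda_-=\Big(\frac\rho d\Big)^{\alpha/d}\lambda_{(\alpha)},\qquad
\Lambda_+=\Big(\frac{\rho\omega_d}d\Big)^{\alpha/d}\lambda_1^{(\alpha)}(B(0,1)).
\]
For isotropic $\psi^{(\alpha)}$ the Faber--Krahn inequality gives $\Lambda_-=\Lambda_+$.

The annealed asymptotics of $u$ and the associated Lifshitz tail are due to Donsker and Varadhan \cite{DV} and Okura \cite{Ok}. For Brownian motion, the quenched asymptotics were found by Sznitman \cite{Sz}, and Fukushima \cite{Fu} showed how to read the upper bound off the Lifshitz tail. Kaleta and Pietruska-Pa{\l}uba \cite{KP} treated jump processes of the following four classes. In the last three, $\nu$ has a density $\nu(z)$ and $\alpha=2$.
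\begin{itemize}
\item[(I)] $\alpha<2$. For the lower bound only, $\nu(B(z,r_0))\ge c|z|^{-d-\alpha}$ for some $r_0>0$ and all large $|z|$. Here we put $p_-=p_+=\alpha$.
\item[(II)] $c(1+|z|^{d+p_+})^{-1}\le\nu(z)\le c'|z|^{-d-p_-}$, where $p_+\ge p_->2$.
\item[(III)] $\nu(z)\asymp e^{-\theta(\log|z|)^\beta}$ for $|z|>1$, where $\theta>0$, $\beta>1$.
\item[(IV)] $\nu(z)\ge c>0$ for $|z|\le1$. For $|z|>1$, either $\nu(z)\asymp|z|^{-q}e^{-\theta(|z|-1)^\beta}$ with $\theta,\beta>0$, $q\ge0$, or $\nu(z)=0$, in which case we put $\beta=\infty$.
\end{itemize}

\begin{theorem}[{\cite[Theorems 5.2--5.5]{KP}}]\label{thm:main}
With $\eta$, $C_1$, $C_2$ as in Table \ref{tab}, $\Q$-almost surely, for every $x\in\R^d$,
\[
-C_1\le\liminf_{t\to\infty}\frac{\log u(t,x)}{\eta(t)}\le\limsup_{t\to\infty}\frac{\log u(t,x)}{\eta(t)}\le-C_2 .
\]
In class {\rm(IV)}, if $A=a_0\,{\rm Id}$ and $\nu$ is radial, then
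\begin{equation}\label{eq:limit}
\lim_{t\to\infty}\frac{\log u(t,x)}{t/(\log t)^{2/d}}=-\Big(\frac{\rho\omega_d(\beta\wedge1)}{d}\Big)^{2/d}\Big(a_0+\frac12\int z_1^2\,\nu({\rm d}z)\Big)\lambda_1^{BM},
\end{equation}
where $\lambda_1^{BM}$ is the principal Dirichlet eigenvalue of $-\Delta$ in $B(0,1)$.
\end{theorem}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.8}
\begin{tabular}{llll}
\toprule
class & $\eta(t)$ & $C_1$ & $C_2$\\
\midrule
(I), (II) & $t^{\frac d{d+\alpha}}$ & $\big(2p_++\frac{9d}2\big)\big(\frac{2\Lambda_+}{2p_++d}\big)^{\frac d{d+\alpha}}$ & $p_-\big(\frac{2\Lambda_-}{2p_-+d}\big)^{\frac d{d+\alpha}}$\\
(III) & $t^{\frac{\beta d}{\beta d+2}}$ & $2\,\theta^{\frac2{\beta d+2}}\Lambda_+^{\frac{\beta d}{\beta d+2}}$ & $\theta^{\frac2{\beta d+2}}\Lambda_-^{\frac{\beta d}{\beta d+2}}$\\
(IV) & $t/(\log t)^{2/d}$ & $(\beta\wedge1)^{2/d}\Lambda_+$ & $(\beta\wedge1)^{2/d}\Lambda_-$\\
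\bottomrule
\end{tabular}
\smallskip
\caption{The rates and constants of \cite{KP}.}\label{tab}
\end{table}

For instance, the relativistic stable process with $\psi(\xi)=(|\xi|^2+m^{2/\delta})^{\delta/2}-m$, $\delta\in(0,2)$, $m>0$, is in class (IV) with $\beta=1$. The middle factor in \eqref{eq:limit} is then $\frac\delta2m^{1-2/\delta}$.

The proof in \cite{KP} starts from two general bounds, Theorems 3.1 and 4.1 there. Applying them requires Okura's Lifshitz tail theorem, which rests on the Donsker--Varadhan large deviation theory. It also requires estimates of free and killed heat kernels, obtained class by class with the help of \cite{CKK,KS,KK}. The later treatment by Chen and Wang \cite{CW}, which allows profiles of infinite range, also relies on Okura's theorem and on heat kernel estimates.

The proof below needs none of these inputs. It has three parts.

(1) \emph{One block of time.} Suppose that the empty cubes of a fixed grid fill a volume at most $\ell^d$ near a point. Then the probability of surviving from that point for a time $T\ell^\alpha$ is at most $e^{-\lambda T}$, with $\lambda$ as close to $\lambda_{(\alpha)}$ as we wish (Lemma \ref{lem:block}). This statement is deterministic. A union bound and the Markov property turn it into the upper bound with the sharp constant $\Lambda_-$ (Theorem \ref{thm:upper}).

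(2) \emph{A target of fixed size.} By translation invariance, every clearing contains a ball of fixed radius from which the process survives at the rate given by the principal eigenvalue. The lower bound therefore involves only the probability of reaching such a ball (Theorem \ref{thm:lower}).

(3) \emph{The jumps.} The L\'evy measure enters through one moment bound and one formula for a compound Poisson process, both at time $1$ (Lemma \ref{lem:jumps}). They serve all four classes.

In classes (I)--(III) this gives better constants than Table \ref{tab} (Theorem \ref{thm:heavy}). In class (III) the limit exists whenever $\psi^{(2)}$ is isotropic. In classes (I) and (II) our two constants still differ. The general bounds of \cite{KP} are not needed for Theorem \ref{thm:main}, but we prove them too, as Theorem \ref{thm:ids} and Corollary \ref{cor:G}.

Several ideas are borrowed. Coarse graining of the obstacles and the strategy of travelling to a clearing go back to Sznitman \cite{Sz}. For simple random walk, Ding and Xu \cite{DX} show that the ground state lives on nearly empty boxes and apply the Faber--Krahn inequality to a level set. Lemmas \ref{lem:poincare} and \ref{lem:fk} are Fourier-analytic versions of that argument. They also iterate survival bounds over blocks of time. Splitting paths by the scale that they reach is suggested in a remark in \cite[Section 3.1]{CW}, and for isotropic stable processes our lower constant is that of \cite[Theorem 1.1]{CW}. A general passage from spectral to pointwise decay for L\'evy processes, by another method, is given in \cite{KMPW}. Section \ref{sec:ids} follows the plan of \cite{Fu,KP}.

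\section{Preliminaries}

\subsection{Notation}
The letters $c,c',c_1,\dots$ denote positive nonrandom constants, $\|\cdot\|$ is the norm of $L^2(\R^d)$, and the Fourier transform is unitary. We write $\tau_U$ for the exit time from $U$ and $X_t^*=\sup_{s\le t}|X_s-X_0|$. The profile $W$ vanishes outside $B(0,a)$. Note that $u(t,x)$ is nonincreasing in $t$.

\subsection{Random semigroups}
Let $p(t,\cdot)$ be the density of $X_t$ under $\pr_0$. Put $\cE(f)=\int\psi|\widehat f|^2$ and $\cE^{(\alpha)}(f)=\int\psi^{(\alpha)}|\widehat f|^2$. For a bounded open set $U$, the process killed at rate $V$ and on leaving $U$ has a symmetric kernel $p^{U,V}(t,x,y)\le p(t,y-x)$. Its semigroup is $e^{-tH}$, where $H$ has the form $\cE(f)+\int Vf^2$ with core $C_c^\infty(U)$; see \cite{DC,FOT}. The spectrum of $H$ is discrete, $\lambda_1(U,V)\le\lambda_2(U,V)\le\dots$, and there is a nonnegative ground state. We abbreviate $\lambda_1(U)=\lambda_1(U,0)$. By symmetry,
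\begin{equation}\label{eq:L2}
\|p^{U,V}(s,y,\cdot)\|^2\le p(2s,0)<\infty,\qquad 2s\ge t_0 .
\end{equation}
We also use L\'evy's inequality $\pr_0(X_t^*\ge r)\le2\pr_0(|X_t|\ge r)$.

\subsection{Consequences of (C)}
Since $X_t$ has a density, $\psi$ is positive off the origin and tends to infinity at infinity. Also $\psi(\xi)\le c(1+|\xi|^2)$. Together with \textbf{(C)} this gives
\begin{equation}\label{eq:psi}
c(1\wedge|\xi|^\alpha)\le\psi(\xi)\le c'(|\xi|^\alpha+|\xi|^2).
\end{equation}
Splitting $p(s,0)=(2\pi)^{-d}\int e^{-s\psi}$ at $|\xi|=1$, we get
\begin{equation}\label{eq:diag}
p(s,0)\le cs^{-d/\alpha},\qquad s\ge2t_0 .
\end{equation}
Next, $r^\alpha\psi(\xi/r)\to\psi^{(\alpha)}(\xi)$ as $r\to\infty$. For $f\in C_c^\infty(B(0,1))$, dominated convergence gives $r^\alpha\cE(r^{-d/2}f(\cdot/r))\to\cE^{(\alpha)}(f)$. Hence
\begin{equation}\label{eq:ball}
\limsup_{r\to\infty}r^\alpha\lambda_1(B(0,r))\le\lambda_1^{(\alpha)}(B(0,1)).
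\end{equation}
Finally, by scaling and the definition of $\lambda_{(\alpha)}$,
\begin{equation}\label{eq:FK}
\cE^{(\alpha)}(w)\ge\lambda_{(\alpha)}|D|^{-\alpha/d}\|w\|^2\quad\text{if $w$ has compact support in a bounded open set $D$.}
\end{equation}

\section{The upper bound}

\subsection{Preliminary estimates}
Partition $\R^d$ into cubes of side $L$. Let $\cO$ be the union of the cubes that contain a Poisson point. The three lemmas below are deterministic: their constants and thresholds do not depend on the configuration. The first says that a function of small energy is small on $\cO$.

\begin{lemma}\label{lem:poincare}
There is a constant $c_L$ such that $\|f\1_\cO\|^2\le c_L\big(\cE(f)+\int Vf^2\big)$ for all real $f\in L^2$.
\end{lemma}

\begin{proof}
Choose a Poisson point $y_Q$ in each cube $Q\subset\cO$ and put $b=a+\sqrt dL$. For $x\in Q$, integrate $f(x)^2\le2f(y)^2+2(f(y)-f(x))^2$ against $W(y-y_Q)\,{\rm d}y$. Then integrate over $x\in Q$ and sum over $Q$. This gives
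\[
\|W\|_1\|f\1_\cO\|^2\le2L^d\int Vf^2+2\|W\|_\infty\int_{|z|\le b}\|f(\cdot+z)-f\|^2\,{\rm d}z .
\]
For $|z|\le b$, Plancherel's theorem and \eqref{eq:psi} give $\|f(\cdot+z)-f\|^2\le\int(4\wedge b^2|\xi|^2)|\widehat f|^2\le c\,\cE(f)$.
\end{proof}

\begin{lemma}\label{lem:fk}
Let $0<\lambda<\lambda_{(\alpha)}$ and $L>0$. For all large $\ell$, every bounded open set $U$ with $|U\setminus\cO|\le\ell^d$ satisfies $\lambda_1(U,V)\ge\lambda\ell^{-\alpha}$.
\end{lemma}

\begin{proof}
Suppose that the normalized ground state $f$ has $\cE(f)+\int Vf^2<\lambda\ell^{-\alpha}$. Put $E=U\setminus\cO$, and let $f_0$ be obtained from $f$ by keeping only the frequencies $|\xi|\le\ell^{-1/2}$. Then $f_0$ is real, continuous, and vanishes at infinity. We have $\|f-f_0\|^2\le c\ell^{-\alpha/2}$ by \eqref{eq:psi}, and $\|f-f\1_E\|^2\le c\ell^{-\alpha}$ by Lemma \ref{lem:poincare}. So, with $\eps=c'\ell^{-\alpha/4}$,
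\[
\|f_0\1_{E^c}\|\le\eps,\qquad\|f_0\1_E\|\ge1-\eps .
\]
Set $\delta=(\eps\ell^{-d})^{1/2}$, $D=\{|f_0|>\delta\}$ and $w=(|f_0|-2\delta)^+$. Then $w$ has compact support in the bounded open set $D$, and
\[
|D|\le|E|+\eps^2\delta^{-2}\le(1+\eps)\ell^d,\qquad\|w\|\ge\|f_0\1_E\|-2\delta|E|^{1/2}\ge1-\eps-2\sqrt\eps .
\]
Apply in turn \eqref{eq:FK}, the contraction property of Dirichlet forms, and \textbf{(C)} on $\{|\xi|\le\ell^{-1/2}\}$:
\[
(1-o(1))\lambda_{(\alpha)}\ell^{-\alpha}\le\cE^{(\alpha)}(w)\le\cE^{(\alpha)}(f_0)\le(1+o(1))\cE(f)\le(1+o(1))\lambda\ell^{-\alpha}.
\]
This is impossible for large $\ell$.
\end{proof}

\begin{lemma}\label{lem:block}
Let $0<\lambda<\lambda_{(\alpha)}$. There are $T,K>0$ such that for every $L>0$, all large $\ell$ and all $y\in\R^d$,
\[
|B(y,K\ell)\setminus\cO|\le\ell^d\quad\Longrightarrow\quad u(T\ell^\alpha,y)\le e^{-\lambda T}.
\]
\end{lemma}

\begin{proof}
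Fix $\lambda'\in(\lambda,\lambda_{(\alpha)})$. Let $B=B(y,K\ell)$, let $H$ be the operator in $B$, and put $q_s=p^{B,V}(s\ell^\alpha,y,\cdot)$. By \eqref{eq:L2} and \eqref{eq:diag}, $\|q_1\|\le c_1\ell^{-d/2}$, with $c_1$ depending only on $X$. For $T\ge2$ we have $q_T=e^{-(T-1)\ell^\alpha H}q_1$. Lemma \ref{lem:fk} and the spectral theorem give
\[
\|q_T\|\le e^{-\lambda'(T-1)}\|q_1\|,\qquad\langle q_T,Hq_T\rangle\le\sup_{\mu\ge0}\mu e^{-2\mu\ell^\alpha}\,\|q_1\|^2\le\ell^{-\alpha}\|q_1\|^2 .
\]
Use the Cauchy--Schwarz inequality separately on $B\setminus\cO$ and on $B\cap\cO$, and then Lemma \ref{lem:poincare}:
\begin{align*}
u(T\ell^\alpha,y)&\le\ell^{d/2}\|q_T\|+|B|^{1/2}\|q_T\1_\cO\|+\pr_y(\tau_B\le T\ell^\alpha)\\
&\le c_1e^{-\lambda'(T-1)}+c_1\big(\omega_dK^dc_L\ell^{-\alpha}\big)^{1/2}+2\pr_0\big(|X_{T\ell^\alpha}|\ge K\ell\big).
\end{align*}
Choose $T$ so that the first term is at most $e^{-\lambda T}/3$. By \textbf{(C)}, $X_{T\ell^\alpha}/\ell$ converges in law as $\ell\to\infty$. So we can next choose $K$ to make the third term at most $e^{-\lambda T}/3$ for large $\ell$. Neither choice involves $L$. The second term tends to zero as $\ell\to\infty$.
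\end{proof}

\subsection{A general upper bound}
For $k\in\mathbb N$ put
\[
u_k(t)=\sup_y\ex_y\Big[e^{-\int_0^tV(X_s)\,{\rm d}s};\ \tau_{B(0,e^k)}>t\Big].
\]

\begin{theorem}\label{thm:upper}
Let $0<\Lambda<\Lambda_-$. There is a constant $C$ such that, $\Q$-almost surely, for all large $k$,
\[
u_k(t)\le C\exp\big(-\Lambda tk^{-\alpha/d}\big),\qquad t\ge0 .
\]
\end{theorem}

\begin{proof}
Write $\Lambda=\lambda v^{-\alpha/d}$ with $\lambda<\lambda_{(\alpha)}$ and $v>d/\rho$. Take $T,K$ from Lemma \ref{lem:block} and put $\ell=(vk)^{1/d}$. For large $k$, each ball $B(y,K\ell)$ with $|y|<e^k$ lies in a ball $B(z,2K\ell)$ with $z\in\Z^d$, $|z|\le2e^k$. The latter meets at most $(5K\ell/L)^d$ cubes. If $|B(y,K\ell)\setminus\cO|>\ell^d$, then some family of these cubes, of total volume greater than $vk$, contains no Poisson point. Summing over $z$ and over all families, we see that this happens for some $y$ with probability at most
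\[
c\,e^{dk}\,2^{(5K/L)^dvk}\,e^{-\rho vk}.
\]
Since $\rho v>d$, this is summable in $k$ once $L$ is fixed large enough. By the Borel--Cantelli lemma and Lemma \ref{lem:block}, almost surely $u_k(T\ell^\alpha)\le e^{-\lambda T}$ for large $k$. The function $u_k$ is nonincreasing, and it is submultiplicative by the Markov property. Hence $u_k(t)\le e^{\lambda T}e^{-\lambda t\ell^{-\alpha}}$.
\end{proof}

\subsection{The bound in terms of the integrated density of states}\label{sec:ids}
This subsection is not used for Theorem \ref{thm:main}. We drop \textbf{(C)} and allow the more general profiles of \cite{KP}: $W\ge0$ is in the local Kato class of $X$, and $\sup_{|x|<R}W(x-\cdot)\in L^1(B(0,2R)^c)$ for $R>1$. Let $U_R=(-R,R)^d$. The integrated density of states $N$ is the distribution function of the nonrandom, almost sure vague limit of $|U_R|^{-1}\sum_j\delta_{\lambda_j(U_R,V)}$.

Fix $\alpha\in(0,2]$, $\kappa>0$ and a nonincreasing $F:[1,\infty)\to[0,\infty)$ tending to zero. Put $\Lambda=(\kappa/d)^{\alpha/d}$, $\Theta(r)=r\wedge|\log(1\wedge F(r))|$, and
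\begin{equation}\label{eq:hg}
h=h(t)=\inf\Big\{r>1:\Theta(r)+\frac d2\log r\ge\frac{\Lambda t}{(\log r)^{\alpha/d}}\Big\},\qquad g=g(t)=\frac t{(\log h)^{\alpha/d}} .
\end{equation}
These are the functions $h_{F,\alpha,\kappa}$ and $g$ of \cite{KP}. Letting $r$ tend to $h$ from either side, we get
\begin{equation}\label{eq:balance}
\tfrac d2\log h\le\Lambda g\le\Theta(2h)+\tfrac d2\log h .
\end{equation}
The first inequality gives $\log h=O(g)$ and $g\ge ct^{d/(d+\alpha)}$. The second, with $\Theta(2h)\le2h$, gives $\log t\le(1+o(1))\log h$.

\begin{theorem}[{\cite[Theorem 3.1]{KP}}]\label{thm:ids}
Suppose that $\limsup_{\lambda\downarrow0}\lambda^{d/\alpha}\log N(\lambda)\le-\kappa$. Suppose also that, for some positive $c_2,c_3,c_4$, all large $t$ and all $r\ge c_2t$, we have $\pr_0(|X_t|\ge r)\le c_3t^{c_4}(F(r)\vee e^{-r})$. Then, $\Q$-almost surely, for every $x$,
\[
\limsup_{t\to\infty}\frac{\log u(t,x)-\frac d2\log h(t)}{g(t)}\le-\Big(\frac\kappa d\Big)^{\alpha/d}.
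\]
\end{theorem}

\begin{proof}
For $s\ge t_0$ let $Z_s(U)=\sum_je^{-s\lambda_j(U,V)}=\int_Up^{U,V}(s,y,y)\,{\rm d}y\le p(t_0,0)|U|$. Kernels increase with the domain, so $Z_s$ is superadditive. (We use traces because functions with disjoint supports need not be orthogonal for a nonlocal form, which obstructs the usual bracketing of counting functions.) Cut $U_{mR}$ into $m^d$ translates of $U_R$, use stationarity, and let $m\to\infty$:
\[
\ex_\Q Z_s(U_R)\le|U_R|\int e^{-s\lambda}\,{\rm d}N(\lambda)=|U_R|\,s\int_0^\infty e^{-s\lambda}N(\lambda)\,{\rm d}\lambda,\qquad s>t_0 .
\]
The bound on $Z_{t_0}$ justifies the passage to the limit, and it also gives $N(\lambda)\le p(t_0,0)e^{t_0\lambda}$. Hence, for $0<\kappa'<\kappa$, we have $N(\lambda)\le c\exp(t_0\lambda-\kappa'\lambda^{-d/\alpha})$ for all $\lambda>0$.

Given $\mu\in(0,1)$, put $\sigma=(\kappa'd/\alpha)\mu^{-1-d/\alpha}$ and $s=\sigma+t_0+1$. The function $\sigma\lambda+\kappa'\lambda^{-d/\alpha}$ is smallest at $\lambda=\mu$. Therefore
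\[
\Q\big(\lambda_1(U_R,V)\le\mu\big)\le e^{s\mu}\,\ex_\Q Z_s(U_R)\le cR^ds\,e^{-\kappa'\mu^{-d/\alpha}} .
\]
For $R=e^k$ and $\mu=\Lambda'k^{-\alpha/d}$ with $\Lambda'<(\kappa'/d)^{\alpha/d}$, this is summable in $k$. By the Borel--Cantelli lemma and monotonicity in $R$, almost surely $\lambda_1(U_R,V)\ge(\Lambda-o(1))(\log R)^{-\alpha/d}$.

Now take $R=2h\vee c_2t$, so that $\log R\sim\log h$. For large $t$ we have $B(x,R)\subset U_{2R}$. By \eqref{eq:L2}, the Cauchy--Schwarz inequality and L\'evy's inequality,
\[
u(t,x)\le\big(p(t_0,0)|U_{2R}|\big)^{1/2}e^{-(t-t_0/2)\lambda_1(U_{2R},V)}+2c_3t^{c_4}e^{-\Theta(R)} .
\]
By \eqref{eq:balance} and its consequences, each term is at most $\exp\big(\frac d2\log h-\Lambda g+o(g)\big)$.
\end{proof}

\section{The lower bound}\label{sec:lower}

The profile $W$ is again bounded with compact support. In place of \textbf{(C)} we assume only that, for some $\alpha\in(0,2]$ and $\bar\lambda>0$,
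\begin{equation}\label{eq:barlambda}
\limsup_{r\to\infty}r^\alpha\lambda_1(B(0,r))\le\bar\lambda .
\end{equation}
Under \textbf{(C)} we may take $\bar\lambda=\lambda_1^{(\alpha)}(B(0,1))$, by \eqref{eq:ball}.

\subsection{Typical configurations}

\begin{lemma}\label{lem:clearing}
Let $b>0$ and $\delta\in(0,1)$, and define $r=r(R)$ by $\rho\omega_dr^d=(1-\delta)d\log R$. Then, $\Q$-almost surely:
\begin{itemize}
\item[(a)] for every large integer $R$, $V$ vanishes on some ball $B(w,r+b)$ with $5R/4\le|w|\le7R/4$;
\item[(b)] $\sup_{B(0,R)}V=o(\log R)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The shell contains the centres of $R^{d-o(1)}$ disjoint balls of radius $r+a+b$. They are empty independently, each with probability $R^{-(1-\delta)d-o(1)}$. So the probability that none is empty is at most $\exp(-R^{\delta d-o(1)})$, which is summable.

(b) For $z\in\Z^d$ let $n_z$ count the Poisson points in $B(z,a+\sqrt d)$. Then $V\le\|W\|_\infty n_z$ on $z+[0,1]^d$. For each $\eps>0$, the probabilities $\Q(n_z>\eps\log|z|)\le|z|^{-d-1}\ex_\Q e^{(d+1)n_0/\eps}$, $z\ne0$, are summable.
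\end{proof}

\subsection{A general lower bound}
For a fixed $b>0$ put
\[
\Pi(R)=\inf_{R\le|z|\le2R}\pr_0\big(X_1\in B(z,b),\ X_1^*<R^2\big).
\]

\begin{theorem}\label{thm:lower}
Let $\Lambda>(\rho\omega_d/d)^{\alpha/d}\bar\lambda$ and $\eps>0$. Then, $\Q$-almost surely, for every $x$ and all large integers $R$,
\[
u(t,x)\ge R^{-\eps}\,\Pi(R)\exp\big(-\Lambda t(\log R)^{-\alpha/d}\big),\qquad t>0 .
\]
\end{theorem}

\begin{proof}
Take $r$ and $w$ from Lemma \ref{lem:clearing}, and let $B=B(0,r)$. If $\delta$ is small enough, \eqref{eq:barlambda} gives $\lambda_1(B)\le\Lambda(\log R)^{-\alpha/d}$ for large $R$. The ground state $\phi\ge0$ of $B$ satisfies
\[
\int\phi(y)\,\pr_y(\tau_B>t)\,{\rm d}y=e^{-t\lambda_1(B)}\int\phi(y)\,{\rm d}y .
\]
So $\pr_{y_0}(\tau_B>t)\ge e^{-t\lambda_1(B)}$ for some $y_0\in B$. For $y\in B(w+y_0,b)$, the ball $B+y-y_0$ lies in $B(w,r+b)$, where $V=0$. By translation invariance,
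\[
u(t,y)\ge\pr_y(\tau_{B+y-y_0}>t)\ge e^{-t\lambda_1(B)},\qquad y\in B(w+y_0,b).
\]
For large $R$, the vector $z=w+y_0-x$ satisfies $R\le|z|\le2R$, and $V\le\eps\log R$ on $B(x,R^2)$. The Markov property at time $1$ now gives $u(t,x)\ge u(t+1,x)\ge R^{-\eps}\Pi(R)e^{-t\lambda_1(B)}$.
\end{proof}

\begin{corollary}[{\cite[Theorem 4.1]{KP}}]\label{cor:G}
Let $h,g$ be given by \eqref{eq:hg}, for any $F$ and $\kappa$, and let $R_0>0$. Put $M=2\sqrt d\,h/(\log h)^{2+2/d}$ and $G(t)=\inf\{p^{U_M,0}(1,0,y):R_0/2\le|y|\le M/2\}$. Then, $\Q$-almost surely, for every $x$,
\[
\liminf_{t\to\infty}\frac{\log u(t,x)+3d\log h(t)+|\log G(t)|}{g(t)}\ge-\Big(\frac{\rho\omega_d}d\Big)^{\alpha/d}\bar\lambda .
\]
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:lower} with $b=\eps=1$ and $R=\lfloor M/5\rfloor$. For large $t$, the balls in the definition of $\Pi(R)$ lie in $\{R_0/2\le|y|\le M/2\}$, and $\sqrt dM<R^2$. Hence $\Pi(R)\ge\omega_dG(t)$. Moreover $\omega_d/R\ge h^{-3d}$ and $\log R\sim\log h$.
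\end{proof}

\section{Specific cases}

We return to the assumptions of the Introduction. All that we need about the jumps is in the next lemma.

\begin{lemma}\label{lem:jumps}
{\rm(a)} Let $\varphi:[0,\infty)\to[0,\infty)$ be nondecreasing, and concave on some half-line $[r_1,\infty)$. If $\int_{|z|>1}e^{\varphi(|z|)}\nu({\rm d}z)<\infty$, then $\ex_0e^{\varphi(X_1^*)}<\infty$.

{\rm(b)} For each $r_0>0$ there are $b,c>0$ such that, whenever $n\in\mathbb N$ and $B(z/n,r_0/n)\subset\{|y|>1/4\}$,
\[
\pr_0\big(X_1\in B(z,b),\ X_1^*<|z|+b\big)\ge\frac c{n!}\,\nu\big(B(z/n,r_0/n)\big)^n .
\]
\end{lemma}

\begin{proof}
(a) By \cite[Theorem 25.3]{Sa}, if $f\ge0$ is measurable and locally bounded and $f(x+y)\le cf(x)f(y)$, then $\ex_0f(X_1)<\infty$ if and only if $\int_{|z|>1}f\,{\rm d}\nu<\infty$. This applies to $f=e^{\varphi(|\cdot|)}$, because $\varphi$ differs by a bounded function from the subadditive function $\varphi(\cdot+r_1)$. L\'evy's inequality finishes the proof.

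(b) Write $X=X'+X''$, where $X''$ is the sum of the jumps larger than $1/4$ and $X'$ is independent of $X''$. Choose $b$ so that $\sup_{s\le1}|X'_s|<b-r_0$ with positive probability. With probability $e^{-\nu(|y|>1/4)}\nu(B(z/n,r_0/n))^n/n!$, the process $X''$ makes exactly $n$ jumps in $[0,1]$, all in $B(z/n,r_0/n)$. These two events together imply the event in the statement.
\end{proof}

Below, $Y_j=\sup_{j-1\le s\le j}|X_s-X_{j-1}|$. These are independent copies of $X_1^*$, and $X_n^*\le Y_1+\dots+Y_n$. All conclusions hold $\Q$-almost surely for every $x$. Since $u$ is monotone in $t$, it suffices to prove the upper bounds for integer times.

\subsection{Polynomial and intermediate tails}

\begin{theorem}\label{thm:heavy}
Let $\beta\ge1$ and $\theta>0$. Put $\eta(t)=t^{\beta d/(\beta d+\alpha)}$ and $J(\theta,\Lambda)=\inf_{s>0}(\theta s^\beta+\Lambda s^{-\alpha/d})$.
\begin{itemize}
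\item[(a)] If $\nu(|z|>r)\le e^{-(\theta+o(1))(\log r)^\beta}$ as $r\to\infty$, then
\[\limsup_{t\to\infty}\frac{\log u(t,x)}{\eta(t)}\le-J(\theta,\Lambda_-).\]
\item[(b)] If $\nu(B(z,r_0))\ge e^{-(\theta+o(1))(\log|z|)^\beta}$ as $|z|\to\infty$, for some $r_0>0$, then
\[\liminf_{t\to\infty}\frac{\log u(t,x)}{\eta(t)}\ge-J(\theta,\Lambda_+).\]
\end{itemize}
\end{theorem}

\begin{proof}
(a) Lemma \ref{lem:jumps}(a), with $\varphi(r)=\theta'(\log^+r)^\beta$ for each $\theta'<\theta$, shows that $\pr_0(Y_1>r)\le e^{-(\theta+o(1))(\log r)^\beta}$. Fix $0<\Lambda<\Lambda_-$ and $0<\eps<\theta/2$. For large $n$, put $k_0=\lceil(\log n)^2\rceil$ and $r_k=e^k/(2n)$. Then
\[
\pr_0(Y_1>r_{k-1})\le e^{-(\theta-\eps)k^\beta}\qquad\text{for all }k>k_0 .
\]
Let $k\ge k_0$ be the least integer with $\max_{j\le n}Y_j\le r_k$. The path started at $x$ stays in $B(0,e^k)$ up to time $n$. If $k>k_0$, then moreover $Y_j>r_{k-1}$ for some $j\le n$. Discard the potential on $[j-1,j]$, and use the Markov property at times $j-1$ and $j$. With Theorem \ref{thm:upper} this gives
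\begin{align*}
u(n,x)&\le u_{k_0}(n)+\sum_{k>k_0}\sum_{j=1}^nu_k(j-1)\,\pr_0(Y_1>r_{k-1})\,u_k(n-j)\\
&\le Ce^{-\Lambda nk_0^{-\alpha/d}}+C^2n\sum_{k\ge1}e^{-\eps k^\beta}\exp\big(-(\theta-2\eps)k^\beta-\Lambda(n-1)k^{-\alpha/d}\big).
\end{align*}
The first term is negligible, since $nk_0^{-\alpha/d}/\eta(n)\to\infty$. Substituting $k=s(n-1)^{d/(\beta d+\alpha)}$, we bound the last exponential by $\exp(-J(\theta-2\eps,\Lambda)\eta(n-1))$. Now let $\eps\downarrow0$ and $\Lambda\uparrow\Lambda_-$; the function $J$ is continuous.

(b) Lemma \ref{lem:jumps}(b) with $n=1$ gives $\Pi(R)\ge e^{-(\theta+o(1))(\log R)^\beta}$. Let $\Lambda>\Lambda_+$ and $s,\eps>0$. Theorem \ref{thm:lower} with $R=\lceil\exp(st^{d/(\beta d+\alpha)})\rceil$ yields
\[
\log u(t,x)\ge-\big((\theta+\eps)s^\beta+\Lambda s^{-\alpha/d}+o(1)\big)\eta(t).
\]
Let $\eps\downarrow0$ and $\Lambda\downarrow\Lambda_+$, and optimize over $s$.
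\end{proof}

\subsection{Stretched exponential and lighter tails}

\begin{theorem}\label{thm:light}
Let $\alpha=2$, $\gamma\in(0,1]$ and $\eta(t)=t/(\log t)^{2/d}$.
\begin{itemize}
\item[(a)] If $\nu(|z|>r)\le e^{-cr^\gamma}$ for large $r$, then $\limsup_{t\to\infty}\log u(t,x)/\eta(t)\le-\gamma^{2/d}\Lambda_-$.
\item[(b)] Suppose that $\nu(B(z,1))\ge e^{-c|z|^\gamma}$ for large $|z|$, or that $\gamma=1$ and $\nu({\rm d}z)\ge c\,{\rm d}z$ on $B(0,1)$. Then $\liminf_{t\to\infty}\log u(t,x)/\eta(t)\ge-\gamma^{2/d}\Lambda_+$.
\end{itemize}
\end{theorem}

\begin{proof}
Fix $\eps\in(0,1)$.

(a) By Lemma \ref{lem:jumps}(a), $\ex_0e^{c_1Y_1^\gamma}<\infty$ for $c_1=c/2$. Since $(X_n^*)^\gamma\le\sum_{j\le n}Y_j^\gamma$, we get $\pr_0(X_n^*\ge r)\le e^{c_2n-c_1r^\gamma}$. Take $k=\lceil(1+\eps)\gamma^{-1}\log n\rceil$ and $0<\Lambda<\Lambda_-$. For large $n$, Theorem \ref{thm:upper} gives
\[
u(n,x)\le u_k(n)+\pr_0(X_n^*\ge e^k/2)\le Ce^{-\Lambda nk^{-2/d}}+e^{-n}.
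\]
Let $\eps\downarrow0$ and $\Lambda\uparrow\Lambda_-$.

(b) Use Lemma \ref{lem:jumps}(b) with $r_0=1$. In the first case take $n=1$. In the second take $n=\lceil2|z|\rceil$, so that $B(z/n,1/n)\subset\{1/4<|y|<1\}$ for large $|z|$, and this ball has $\nu$-measure at least $c\omega_dn^{-d}$. In both cases $\Pi(R)\ge\exp(-c'R^\gamma\log R)$ for large $R$. For $R=\lceil t^{(1-\eps)/\gamma}\rceil$ we have $R^\gamma\log R=o(\eta(t))$. So for $\Lambda>\Lambda_+$, Theorem \ref{thm:lower} gives
\[
\log u(t,x)\ge-\big(\Lambda(\gamma/(1-\eps))^{2/d}+o(1)\big)\eta(t).
\]
Let $\eps\downarrow0$ and $\Lambda\downarrow\Lambda_+$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We first check that our standing assumptions add nothing to those of \cite[Theorems 5.2--5.5]{KP}. Each of those theorems has a hypothesis on the small jumps, or on $\psi$ at infinity, which forces $\psi(\xi)/\log|\xi|\to\infty$. Thus $e^{-t\psi}\in L^1$ for all $t>0$. In classes (II)--(IV), $\nu$ has a nonzero density and a finite second moment. Dominated convergence then gives \textbf{(C)}, with the nondegenerate form
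\begin{equation}\label{eq:psi2}
\psi^{(2)}(\xi)=\xi\cdot A\xi+\frac12\int(\xi\cdot z)^2\,\nu({\rm d}z).
\end{equation}

\emph{Classes} (I) \emph{and} (II). For $|z|>r$, the average of $1-\cos(\xi\cdot z)$ over $|\xi|\le1/r$ is bounded below by a positive constant depending only on $d$. So in class (I), $\nu(|z|>r)\le c\sup_{|\xi|\le1/r}\psi(\xi)\le c'r^{-\alpha}$ for $r\ge1$. In both classes, therefore, Theorem \ref{thm:heavy} applies with $\beta=1$, taking $\theta=p_-$ in (a) and $\theta=d+p_+$ in (b).

To compare constants, let $s_0=(2\Lambda/(2p+d))^{d/(d+\alpha)}$, so that $\Lambda s_0^{-\alpha/d}=(p+d/2)s_0$. Considering $s\ge s_0$ and $s\le s_0$ separately gives $J(p,\Lambda)\ge ps_0$. Taking $s=s_0$ gives $J(d+p,\Lambda)\le(2p+3d/2)s_0$. Hence $J(p_-,\Lambda_-)\ge C_2$ and $J(d+p_+,\Lambda_+)\le C_1$.

\emph{Class} (III). Both parts of Theorem \ref{thm:heavy} apply with the given $\theta$ and $\beta$. If $\theta s_0^\beta=\Lambda s_0^{-2/d}$, the same comparison gives $\theta s_0^\beta\le J(\theta,\Lambda)\le2\theta s_0^\beta$. Here $\theta s_0^\beta=\theta^{2/(\beta d+2)}\Lambda^{\beta d/(\beta d+2)}$, as in Table \ref{tab}.

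\emph{Class} (IV). Apply Theorem \ref{thm:light} with $\gamma=\beta\wedge1$. In (b), use the first alternative if $\beta<1$ and the second if $\beta\ge1$. If $A=a_0\,{\rm Id}$ and $\nu$ is radial, then \eqref{eq:psi2} equals $(a_0+\frac12\int z_1^2\,\nu({\rm d}z))|\xi|^2$. The classical Faber--Krahn inequality gives $\Lambda_-=\Lambda_+$, and \eqref{eq:limit} follows. \qed

\end{document}
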